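\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm d}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\GG}{\mathcal G}
\newcommand{\cO}{\mathcal O}

\title{BFKL as a solvable matrix:\\ all-order anomalous dimension and exact boundary phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a lattice of $D$ equal virtuality cells the leading-logarithmic BFKL kernel is a symmetric matrix $H_D$. Its anomalous dimension and spectrum have so far been obtained by heuristic matching and numerical extrapolation. We derive both. The semi-infinite matrix commutes with a tridiagonal one, its eigenvectors are continuous dual Hahn polynomials, and its eigenvalue is exactly the BFKL characteristic function.

At finite $D$ we find the Green function between two distant cells, including its normalisation and its dependence on the last cell. We prove that it yields the small-$x$ anomalous dimension at finite coupling and at every perturbative order. Only one of the three scale separations previously required is needed.

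For every $D$ the levels interlace the zeros of a known polynomial. At bounded frequency they obey a quantisation rule with two explicit phases and an error that falls as a power of $D$. This determines the edge constant, $c_{\rm Edge}\simeq6.57$, explains the empirical level density $\log(4D/\nu)/\pi$, and gives the residues that build the Regge cut.
\end{abstract}

\section{Why the virtuality lattice is solvable}

The Balitsky--Fadin--Kuraev--Lipatov (BFKL) equation \cite{BFKL} governs the dependence of a high-energy amplitude on the rapidity interval $Y$ and on the squared transverse momentum, or virtuality. At leading-logarithmic (LL) accuracy, after the azimuthal average, both are encoded in
\begin{equation}
\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\end{equation}
Let $\ab=\alpha_sN_c/\pi$, let $\omega$ be conjugate to $Y$, and put $a=\ab/\omega$. The anomalous dimension $\gamma(a)=\sum_r\gamma_ra^r$ is the root of $1=a\chi(\gamma)$ that vanishes at $a=0$ \cite{Jar}. It reaches $1/2$ at $\omega=\omega_P=4\ab\log2$.

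With cells of equal width the kernel becomes \cite{Beth,CHS}
\begin{equation}
(H_D)_{jm}=\frac{1-\delta_{jm}}{|j-m|}-2h_{j-1}\delta_{jm},\qquad 1\le j,m\le D,
\label{eq:H}
\end{equation}
where $h_n$ is the $n$-th harmonic number. Rub\'i Bort, Sabio Vera and Serna Campillo \cite{RSS} studied the propagator from a source cell $N_0$ to an observation cell $N$,
\begin{equation}
\GG_{D,N,N_0}(a)=\frac{N-N_0}{a}\,\langle N|(1-aH_D)^{-1}|N_0\rangle .
\end{equation}
They argued that it scales as $(N/N_0)^\gamma$ when $1\ll N_0\ll N\ll D$, and recovered $\gamma_1,\dots,\gamma_9$ by extrapolating from sizes up to $D\sim4\times10^8$. Writing the eigenvalues as $\varepsilon_p=\chi(\frac12+i\nu_p)$, they fitted $\pi/\nu_1-\log D\to c_{\rm Edge}=6.621\pm0.040$ and found an empirical law for the level spacing. The convergence of the residues to a cut was left as a hypothesis.

The aim of this paper is to replace these fits and hypotheses by proofs and explicit formulae. This is possible because the semi-infinite matrix is a function of a tridiagonal one. The lower end of the lattice is then treated exactly. The upper end is a continuum boundary problem, up to an error that we bound.

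Several ingredients have a history. The closest is the continuum jet-multiplicity equation, solved by Marchesini and Onofri \cite{MO}. Fateev, De Pietri and Onofri \cite{FDO} solved it again with a commuting differential operator, and we use a lattice version of their idea. Our tridiagonal matrix is known to commute with the Hilbert matrix \cite{KS}. The continuum BFKL equation with cutoffs was treated in Refs.~\cite{CL,MFR}, where the explicit solutions keep the nearest poles of $\chi$. Our boundary solution keeps all of them. It is a case of Kwa\'snicki's half-line eigenfunctions \cite{Kw}, written with an interlacing product as in Ref.~\cite{KKP}. Gluing two half-line solutions into an approximate eigenfunction follows Ref.~\cite{KKM}. The new results are those for the matrix \eqref{eq:H} itself.

Section~\ref{sec:inf} diagonalises the semi-infinite matrix and Section~\ref{sec:upper} treats the last cell. Section~\ref{sec:anom} proves the main result, Eqs.~\eqref{eq:main} and \eqref{eq:orders}. Section~\ref{sec:spec} obtains the cut and the finite spectrum, and Section~\ref{sec:run} counts the growing states with a running coupling. No computer calculation is used. The few new decimals are hand evaluations of the formulae.

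\section{The semi-infinite matrix and its eigenvectors}
\label{sec:inf}

We first remove the last cell. Let $H$ be the matrix \eqref{eq:H} with $j,m\ge1$, let $P$ project on the first $D$ cells, and put $P^\perp=1-P$. Then $H_D=PHP$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{A commuting tridiagonal matrix}

Define
\begin{equation}
(Jv)_j=j^2(v_j-v_{j+1})+(j-1)^2(v_j-v_{j-1}).
\end{equation}
For $k=m-j\ge2$,
\begin{equation}
(JH-HJ)_{jm}=\frac{m^2-(j-1)^2}{k+1}+\frac{(m-1)^2-j^2}{k-1}-\frac{J_{mm}-J_{jj}}{k}=0,
\end{equation}
because the first two fractions equal $j+m-1$ and the third is twice that. For $k=1$ the middle fraction is replaced by $j^2(H_{jj}-H_{j+1,j+1})=2j$, which is again $j+m-1$. The commutator is antisymmetric, so $JH=HJ$.

Put $z=\gamma(1-\gamma)$. The solution of $J\phi=z\phi$ with $\phi_1=1$ is
\begin{equation}
\phi_j(\gamma)={}_3F_2(1-j,\gamma,1-\gamma;1,1;1).
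\end{equation}
These are the continuous dual Hahn polynomials with all three parameters equal to $1/2$ \cite[Sec.~9.3]{KLS}. On the line $\gamma=\frac12+i\nu$, $\nu>0$, they are orthonormal with the weight
\begin{equation}
\rho(\nu)=\frac1{2\pi}\left|\frac{\Gamma(\frac12+i\nu)^3}{\Gamma(2i\nu)}\right|^2
=\frac{2\pi\nu\sinh\pi\nu}{\cosh^2\pi\nu}.
\label{eq:rho}
\end{equation}
They are complete, since $\rho$ decays exponentially.

To find the eigenvalue of $H$, take $0<\Re\gamma<1$. Let $\langle\cdot\rangle$ denote integration over the unit square with the normalised weight
$(\sin\pi\gamma/\pi)^2\,t_1^{\gamma-1}(1-t_1)^{-\gamma}t_2^{-\gamma}(1-t_2)^{\gamma-1}$.
The binomial theorem gives
\begin{equation}
\phi_j=\big\langle(1-t_1t_2)^{j-1}\big\rangle .
\label{eq:beta}
\end{equation}
Every row of $H\phi$ therefore converges absolutely, and the first is
\begin{equation}
\sum_{j\ge2}\frac{\phi_j}{j-1}=-\langle\log t_1t_2\rangle=\chi(\gamma).
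\end{equation}
Summing $(HJ)\phi$ by parts up to cell $L$ leaves a boundary term of size $|\phi_L|+L|\phi_L-\phi_{L+1}|$. It tends to zero by dominated convergence in Eq.~\eqref{eq:beta}. Hence $J(H\phi)=zH\phi$, so $H\phi$ is a multiple of $\phi$:
\begin{equation}
H\phi(\gamma)=\chi(\gamma)\,\phi(\gamma),\qquad 0<\Re\gamma<1 .
\label{eq:eig}
\end{equation}
This holds in every row, including the first, with no lattice correction.

The rows of $H$ are square summable, so Eq.~\eqref{eq:eig} implies
$H_{jm}=\int_0^\infty\chi\,\phi_j\phi_m\,\rho\,\dd\nu$.
From now on $H$ is the self-adjoint operator
\begin{equation}
H=\hat\chi(J),\qquad
\hat\chi(z)\equiv\chi(\gamma)=\sum_{l\ge0}\left[\frac{2l+1}{z+l(l+1)}-\frac2{l+1}\right].
\label{eq:chiJ}
\end{equation}
Its spectrum is $(-\infty,4\log2]$ and is purely absolutely continuous.

\subsection{The phase of the lower boundary}

Writing $(1-t)^{j-1}$ as an inverse Mellin transform in Eq.~\eqref{eq:beta} gives, for $j\ge2$,
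\begin{equation}
\phi_j=\frac{\sin\pi\gamma}{\pi}\int\frac{\dd s}{2\pi i}\,B(s,j)\,
\frac{\Gamma(\gamma-s)\Gamma(1-\gamma-s)}{\Gamma(1-s)^2},
\end{equation}
where $B$ is Euler's beta function and $\Re s$ is small and positive. On a line $\Re s=\sigma$ we have $|B(s,j)|\le\sigma B(\sigma,j)/|s|$, and the ratio of gamma functions decays as $1/|s|$. Moving the contour to such a line therefore leaves a remainder $\cO(j^{-\sigma})$. The pole at $s=\gamma$ contributes
\[
\frac{\Gamma(1-2\gamma)}{\Gamma(1-\gamma)^3}\,\frac{\Gamma(j)}{\Gamma(j+\gamma)},
\]
and the pole at $s=1-\gamma$ gives the same with $\gamma\to1-\gamma$.

For real $0<\gamma\le\gamma_*<1/2$ we take $\sigma=1/2$. Uniformly in $\gamma$,
\begin{equation}
\phi_j(\gamma)=\frac{\Gamma(1-2\gamma)}{\Gamma(1-\gamma)^3}\,j^{-\gamma}+\cO(j^{-1/2}).
\label{eq:phireal}
\end{equation}
For $\gamma=\frac12+i\nu$ we take $\sigma=1$ and obtain
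\begin{align}
\sqrt{\pi\rho(\nu)/2}\;\phi_j&=j^{-1/2}\sin\big(\nu\log j+\theta_-(\nu)\big)+\cO(j^{-1}),
\label{eq:wave}\\
\theta_-(\nu)&=\arg\Gamma(1+2i\nu)-3\arg\Gamma(\tfrac12+i\nu),
\label{eq:thetam}
\end{align}
with $\theta_-$ continuous and $\theta_-(0)=0$. The error and its $\nu$ derivative obey the same bound, uniformly on bounded intervals of $\nu\ge0$.

\section{The last cell}
\label{sec:upper}

The next question is what truncation at cell $D$ does to a power-like solution. We answer it for the continuum kernel and then bound the difference between that kernel and the matrix.

\subsection{The continuum boundary solution}

The continuum kernel is
\begin{equation}
(Kf)(x)=\int_0^\infty\frac{f(x')-f(x)}{|x'-x|}\,\dd x'+f(x)\int_x^\infty\frac{\dd x'}{x'},
\end{equation}
with the two integrals combined at infinity. It satisfies $Kx^{\gamma-1}=\chi(\gamma)x^{\gamma-1}$ for $0<\Re\gamma<1$. We seek a function $f$ that vanishes for $x>1$ and obeys $Kf=\varepsilon f$ on $(0,1)$, for real $\varepsilon\ne4\log2$.

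By Eq.~\eqref{eq:chiJ}, $\hat\chi$ decreases between its poles. The equation $\hat\chi=\varepsilon$ thus has one positive root $z_0=\gamma(1-\gamma)$ and negative roots $z_k=\beta_k(1-\beta_k)$ with $k<\beta_k<k+1$, $k\ge1$. The latter solve
\begin{equation}
-\pi\cot\pi\beta_k=\varepsilon+2\psi(\beta_k)-2\psi(1).
\label{eq:roots}
\end{equation}
Define
\begin{equation}
U(\beta)=(1-\beta)\prod_{k\ge1}\frac{1-\beta/(k+1)}{1-\beta/\beta_k},
\qquad
\mathcal M(\beta)=\frac{U(\beta)}{(\beta-\gamma)(\beta-1+\gamma)} .
\end{equation}
The zeros and poles of the product interlace. Each truncation of it therefore has positive partial-fraction coefficients, whose sum is its value $1$ at $\beta=0$. These are probability measures on the compact set $\{0\}\cup\{1/\beta_k\}$, and a limit point gives
\[
U(\beta)=(1-\beta)\Big[\mu_\infty+\sum_{k\ge1}\frac{\mu_k}{1-\beta/\beta_k}\Big],
\qquad \mu_k,\mu_\infty\ge0,\quad \mu_\infty+\sum_k\mu_k=1 .
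\]
It follows term by term that $\mathcal M$ is the sum of its pole terms and that its residues add up to $-\mu_\infty$. The residue at $\beta_k$ is $d_k=\mu_k|z_k|/(|z_k|+z_0)$, which lies in $[0,\mu_k]$.

For $0<x<1$, let $f$ be minus the sum of the residues of $\mathcal M(\beta)x^{\beta-1}$:
\begin{equation}
f(x)=\frac{U(\gamma)x^{\gamma-1}-U(1-\gamma)x^{-\gamma}}{1-2\gamma}-\sum_{k\ge1}d_kx^{\beta_k-1},
\qquad f(1^-)=\mu_\infty\ge0 .
\label{eq:f}
\end{equation}
To verify the equation, let $\sigma_y$ be the indicator function of $(0,y)$. Subtracting the emissions from $x'>1$ gives
\[
K\big[x^{\beta-1}\sigma_1\big]=\chi(\beta)x^{\beta-1}-\sum_{l\ge0}\frac{x^l}{l+1-\beta},\qquad 0<x<1 .
\]
This holds first for $0<\Re\beta<1$, and by continuation for all non-integer $\beta$ with $\Re\beta>0$. Therefore
\begin{equation}
(K-\varepsilon)f=\sum_{l\ge0}x^l\mathcal M(l+1)=0,
\end{equation}
since $U$ vanishes at the positive integers. The double series converges absolutely, because Eq.~\eqref{eq:roots} keeps $\beta_k$ at a distance of at least $1/(C\log(k+1))$ from the integers.

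There are two regimes. For $\varepsilon>4\log2$ we have $0<\gamma<1/2$. Put $\beta_0=1-\gamma$ and
\begin{equation}
F(x)=\frac{1-2\gamma}{U(\gamma)}\,x^{1-\gamma}f(x)=1-\sum_{k\ge0}c_kx^{\beta_k-\gamma},
\label{eq:F}
\end{equation}
where $c_0=U(1-\gamma)/U(\gamma)$ and $c_k=(1-2\gamma)d_k/U(\gamma)$ for $k\ge1$. All $c_k$ are non-negative, and $f(1^-)\ge0$ gives $\sum_kc_k\le1$. In particular $F(x)\ge1-x^{1-2\gamma}>0$.

For $\varepsilon<4\log2$ we have $\gamma=\frac12+i\nu$. The first term of Eq.~\eqref{eq:f} then equals $\nu^{-1}|U(\gamma)|\,x^{-1/2}\sin(\nu\log(1/x)+\theta_+)$, where
\begin{equation}
\theta_+(\nu)=-\arg U(\gamma)=\sum_{k\ge1}\left[\arctan\frac{\nu}{k-\frac12}-\arctan\frac{\nu}{\beta_k-\frac12}\right].
\label{eq:thetap}
\end{equation}
Here $\beta_k$ depends on $\nu$ through $\varepsilon=\chi(\frac12+i\nu)$. Interlacing gives $0<\theta_+<\pi/2$, and the first term shows that $\theta_+\ge\nu/C$ on bounded intervals. Since $\chi'(\beta)=\pi^2/\sin^2\pi\beta-2\psi'(\beta)\ge2\pi^2/3$ for $\beta>1$, the derivatives $\dd\beta_k/\dd\varepsilon$ are uniformly bounded. Hence $\theta_+$ is continuously differentiable term by term.

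\subsection{The error made by the cells}

Let $(\Pi w)_j=\int_{j-1}^jw\,\dd x$ be the cell average and put $E=H\Pi-\Pi K$. Suppose that $w$ has locally bounded variation, that $\int_0^1\sqrt y\,|\dd w(y)|$ is finite, and that $w$ and $xw'$ decay as a power at infinity. We claim that
\begin{equation}
|(Ew)_j|\le C\int_0^\infty\min(1,\sqrt y)\left[\frac1{(1+|j-y|)^2}+\frac1{j^2}\right]|\dd w(y)| .
\label{eq:cell}
\end{equation}
In particular, $\|Ew\|_{\ell^2}$ is at most $C$ times the total variation of $w$.

Since $w=-\int\sigma_y\,\dd w(y)$, it suffices to treat a step. Direct integration gives
\[
(K\sigma_y)(x)=\operatorname{sgn}(y-x)\log\frac{|y-x|}{x}.
\]
For an integer $y=n$, the entry $(H\Pi\sigma_n)_j$ is $h_{n-j}-h_{j-1}$ if $j\le n$, and $h_{j-1}-h_{j-1-n}$ if $j>n$. The entry $(\Pi K\sigma_n)_j$ is the same expression with each $h_k$ replaced by $\int_k^{k+1}\log x\,\dd x$. This integral differs from $h_k$ by $-\gamma_E+\cO((k+1)^{-2})$. Euler's constant $\gamma_E$ cancels, and the bound follows.

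Between consecutive integers, $H\Pi\sigma_y$ is linear in $y$. For $|j-y|\ge3$, the entry $(\Pi K\sigma_y)_j$ has second $y$ derivative $\cO(|j-y|^{-2})$. For $|j-y|<3$ it equals $[1-2(\Pi\sigma_y)_j]\log j+\cO(1)$. In both cases it differs from its linear interpolant by $\cO((1+|j-y|)^{-2})$. This proves the bound for $y\ge1$.

For $y<1$, both entries are $y/j+\cO(y/j^2)$ when $j\ge3$, and both are $\cO(y\log(2/y))$ when $j=1,2$. This completes the proof of Eq.~\eqref{eq:cell}.

\section{From the Green function to the anomalous dimension}
\label{sec:anom}

We now propagate an amplitude across the lattice. Fix $N_0\ge1$, $\kappa_0>1$ and $a_*<1/(4\log2)$. Throughout this section $0<a\le a_*$, $\varepsilon=1/a$ and $\gamma=\gamma(a)$, and constants depend only on the fixed parameters. Write $G=(\varepsilon-H)^{-1}$ and $G_D=(\varepsilon-H_D)^{-1}$.

\subsection{Without the last cell}

For any real $\lambda<1/2$, define
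\[
\xi_j(\lambda)=\int_0^1(1-t)^{j-1}g(t)\,\dd t,\qquad
g(t)=\frac{\Gamma(1-\lambda)^2}{\Gamma(2-2\lambda)}\,t^{-\lambda}\,{}_2F_1(1-\lambda,1-\lambda;2-2\lambda;t).
\]
On the sequence $(1-t)^{j-1}$, the matrix $J$ acts as $-\partial_t\,t^2(1-t)\partial_t+t$, which is equivalent to the operator of Ref.~\cite{FDO}. The function $g$ is an eigenfunction of this operator with eigenvalue $z=\lambda(1-\lambda)$, and $(1-t)g'\to1$ at $t=1$. Integration by parts gives $(J-z)\xi=|1\rangle$. The sequence $\xi_j$ is positive and decreasing, and expanding $g$ at $t=0$ gives
\begin{equation}
\xi_j(\lambda)=\frac{\Gamma(1-\lambda)^3}{\Gamma(2-2\lambda)}\,j^{\lambda-1}\big[1+\cO(j^{-1})\big],
\label{eq:xi}
\end{equation}
locally uniformly in $\lambda$. Thus $(J-z)^{-1}_{nm}=\phi_m(\lambda)\xi_n(\lambda)$ for $m\le n$. This is positive, because the zeros of $\phi_m$ lie in $z>1/4$.

By Eq.~\eqref{eq:chiJ}, $\varepsilon-\hat\chi$ is a complete Bernstein function of $z-z_0$, so its reciprocal is a Stieltjes function \cite[Thm.~7.3]{SSV}. The reciprocal is meromorphic and vanishes as $z\to+\infty$. Hence
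\begin{equation}
\frac1{\varepsilon-\hat\chi(z)}=\sum_{k\ge0}\frac{Z_k}{z-z_k},\qquad Z_k=-\frac1{\hat\chi'(z_k)}>0 .
\label{eq:stieltjes}
\end{equation}
Substituting $J$ for $z$ gives an exact expansion in positive terms,
\begin{equation}
G_{nm}=\sum_{k\ge0}Z_k\,\phi_m(\lambda_k)\,\xi_n(\lambda_k),\qquad m\le n,\quad \lambda_k=1-\beta_k .
\label{eq:twist}
\end{equation}
The term $k=0$ has $\lambda_0=\gamma$. The others are the higher twists.

We need two consequences. The first is
\begin{equation}
G_{nN_0}=b\,n^{\gamma-1}+\cO(n^{\gamma-2}),\qquad
b=\frac{\phi_{N_0}(\gamma)\,\Gamma(1-\gamma)^3}{-\chi'(\gamma)\,\Gamma(1-2\gamma)} .
\label{eq:Ginf}
\end{equation}
Equation~\eqref{eq:xi} shows that the term $k=0$ has this form. For $k\ge1$ we have $\lambda_k<\gamma-1$, because $\chi(\gamma-1)=\varepsilon-2/(1-\gamma)<\varepsilon$. The difference
\[
\frac{\xi_n(\gamma-1)}{\xi_{N_0}(\gamma-1)}-\frac{\xi_n(\lambda_k)}{\xi_{N_0}(\lambda_k)}
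\]
vanishes at $n=N_0$ and at infinity, and $J-z_k$ maps it to a positive sequence on $n>N_0$. Since $z_k<0$, it cannot have a negative minimum. The higher twists therefore add up to at most $G_{N_0N_0}\,\xi_n(\gamma-1)/\xi_{N_0}(\gamma-1)$. This is $\cO(n^{\gamma-2})$, as $\|G\|=1/(\varepsilon-4\log2)$.

The second consequence is
\begin{equation}
0\le(G_D)_{nm}\le G_{nm}\le\frac{C\,(n/m)^\gamma}{1+n-m},\qquad m\le n\le D .
\label{eq:Gbound}
\end{equation}
The entries of $G_D$ are non-negative because the off-diagonal entries of $H_D$ are. The identity $PGP=G_D+G_DPHP^\perp GP$ then gives the middle inequality.

For the last inequality, the term $k=0$ is bounded by Eqs.~\eqref{eq:phireal} and \eqref{eq:xi}, with $Z_0\le z_0^2$. For $k\ge1$ put $u=(J-z_k)^{-1}|m\rangle$. Adding the first $n\ge m$ rows of its equation gives
\[
n^2(u_n-u_{n+1})+|z_k|\sum_{j\le n}u_j=1 .
\]
Since $u$ is positive and decreases beyond $m$, this yields $u_n\le1/[|z_k|(1+n-m)]$. Finally, Eq.~\eqref{eq:stieltjes} at $z=0$ gives $\sum_{k\ge1}Z_k/|z_k|=Z_0/z_0\le1/4$.

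\subsection{The matching formula at finite $D$}

Our main result is that, for $N\to\infty$ and any $D\ge\kappa_0N$,
\begin{equation}
\boxed{\;\GG_{D,N,N_0}(a)=\frac{b}{a^2}\,N^{\gamma}\,F\!\left(\frac ND\right)
\left[1+\cO\!\left(\frac{N^{-1}+D^{2\gamma-1}\log^2D}{a^2}\right)\right],\;}
\label{eq:main}
\end{equation}
with $b$ from Eq.~\eqref{eq:Ginf} and $F$ from Eq.~\eqref{eq:F}.

To prove it, we subtract from $G|N_0\rangle$ a function that cancels its tail above the last cell. Put
\[
w(x)=\sum_{k\ge0}c_kD^{\gamma-\beta_k}x^{\beta_k-1}\quad(x<D),\qquad w(x)=x^{\gamma-1}\quad(x>D).
\]
Then $x^{\gamma-1}-w$ is a multiple of $f(x/D)$, so $(K-\varepsilon)w=0$ on $(0,D)$. The vector $v=G|N_0\rangle-b\,\Pi w$ satisfies
\begin{equation}
(\varepsilon-H_D)Pv=|N_0\rangle+R,\qquad R=b\,PEw+PHP^\perp v .
\end{equation}

We bound $R$ in three parts.
\begin{itemize}
\item By Eq.~\eqref{eq:Ginf}, $v_j=\cO(j^{\gamma-2})$ for $j>D$. The entries of $PHP^\perp v$ are therefore $\cO(D^{\gamma-2}\log D)$.
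\item The term $k=0$ of $w$ contributes $\cO(D^{2\gamma-1}j^{-1-\gamma})$ to $(Ew)_j$, by Eq.~\eqref{eq:cell}.
\item The rest of $\dd w$, including the jump at $D$, has total variation $\cO(D^{\gamma-1})$. On $(0,D)$ its density is at most $D^{\gamma-1}[y^{-1}+(D-y)^{-1}]$, because $\sum c_k\le1$ and $s\,x^{s-1}\le1/[x(1-x)]$ for $s>0$ and $0<x<1$. In Eq.~\eqref{eq:cell} we use the density when $|j-y|<\frac12\min(j,D-j)$ and the total variation elsewhere. The contribution is at most $CD^{\gamma-1}[j^{-1}+(D+1-j)^{-1}]$.
\end{itemize}
Altogether,
\[
|R_j|\le C\left[\frac{D^{2\gamma-1}}{j^{1+\gamma}}+\frac{D^{\gamma-1}\log D}{D+1-j}\right].
\]
Equation~\eqref{eq:Gbound} gives $\sum_jG_{Nj}j^{-1-\gamma}\le CN^{\gamma-1}\log N$ and $\sum_{j\le D}G_{Nj}/(D+1-j)\le CD^{\gamma-1}\log D$. Hence
\[
|(G_D)_{NN_0}-v_N|=|(G_DR)_N|\le CN^{\gamma-1}D^{2\gamma-1}\log^2D .
\]
On $0<x\le1/\kappa_0$ both $1/F$ and $xF'$ are bounded. So Eq.~\eqref{eq:Ginf} gives $v_N=bN^{\gamma-1}F(N/D)+\cO(N^{\gamma-2})$. Since $\GG=(N-N_0)a^{-2}(G_D)_{NN_0}$ and $b/a^2$ is bounded above and below, Eq.~\eqref{eq:main} follows.

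Each of the three scale separations of Ref.~\cite{RSS} now has a separate role. The source enters only through the polynomial $\phi_{N_0}(\gamma)$, and the last cell only through $F(N/D)$. If we subsequently let $D/N$ and $N_0$ grow, then $F\to1$, and Eq.~\eqref{eq:phireal} gives the continuum result $-(N/N_0)^\gamma/[a^2\chi'(\gamma)]$. These two limits affect the normalisation but are not needed for the exponent.

\subsection{All perturbative coefficients}

The doubling estimator of Ref.~\cite{RSS} is
\begin{equation}
\gamma_{\rm eff}(a)=\frac{\log\GG_{2\kappa N-1,\,2N,\,N_0}-\log\GG_{\kappa N-1,\,N,\,N_0}}{\log2}
=\sum_{r\ge1}\widehat\gamma_r\,a^r ,
\end{equation}
with $\kappa N$ an integer. For every fixed $N_0\ge1$, $\kappa>1$, $0<a<1/(4\log2)$ and $r\ge1$,
\begin{equation}
\boxed{\;\gamma_{\rm eff}(a)=\gamma(a)+\cO\big(N^{2\gamma-1}\log^2N\big),\qquad
\widehat\gamma_r=\gamma_r+\cO\big(N^{-1}\log^{3r+8}N\big).\;}
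\label{eq:orders}
\end{equation}
The first statement follows from Eq.~\eqref{eq:main}, because $b$ and $F$ cancel in the difference. The second needs an argument, since the radius of convergence in $a$ shrinks with $N$.

Put $T_{jm}=1/(1+|j-m|)$ for $j,m\le D$. Entry by entry, $|H_D|\le2T+2h_D\mathbf 1$ and $T^2\le4h_DT$. The binomial theorem then bounds the coefficient of $a^r$ in $\GG$:
\[
(N-N_0)\,|(H_D^{r+1})_{NN_0}|\le\tfrac52(10h_D)^r .
\]
Thus $\log\GG$ is analytic and bounded in a disc $|a|\le a_N=1/(C\log N)$. In this disc $\Delta(a)=a^2[\gamma_{\rm eff}(a)-\gamma(a)]$ is analytic and $|\Delta|\le C|a|^2$.

On the real interval $[0,a_N]$ the factor $N^{2\gamma}$ is bounded. There $|\Delta|\le C\eta$ with $\eta=N^{-1}\log^2N$. This follows from Eq.~\eqref{eq:main} when $\eta/a^2$ is small, and from $|\Delta|\le Ca^2$ otherwise.

The Taylor polynomial of $\Delta$ of degree $n=\lceil\log_2N\rceil$ differs from $\Delta$ by $\cO(1/N)$ on $[0,a_N/2]$, so it is also $\cO(\eta)$ there. Markov's inequality states that differentiating a polynomial of degree $n$ on an interval of length $L$ multiplies its supremum by at most $2n^2/L$. Applying it $r+2$ times bounds the coefficient of $a^{r+2}$ by $C\eta\,(4n^2/a_N)^{r+2}$. This is the second statement.

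Equation~\eqref{eq:orders} explains why all the geometries of Ref.~\cite{RSS} extrapolate to the same coefficients. Even a source in the first cell, with $D\simeq2N$, gives the exact limit at every order.

\section{Fixed coupling: Regge cut and finite spectrum}
\label{sec:spec}

We turn to the poles and their residues. Let $\varepsilon_p=\chi(\frac12+i\nu_p)$ be the eigenvalues of $H_D$ in decreasing order, with normalised eigenvectors $\varphi_p$. All $\nu_p$ are positive, since $H$ has no eigenvector at the top of its spectrum.

\subsection{From poles to the cut}

Finitely supported vectors correspond to polynomials in $\nu^2$. These are dense for the exponentially decaying weight $(1+\chi^2)\rho$, so they form a core for $H$. On this core $H_Dv=PHv\to Hv$, which implies strong resolvent convergence \cite[Thm.~VIII.25]{RS}. For every bounded continuous function $\Psi$, therefore,
\begin{equation}
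\lim_{D\to\infty}\sum_{p=1}^D\varphi_p(j)\varphi_p(m)\,\Psi(\varepsilon_p)
=\int_0^\infty\Psi\big(\chi(\tfrac12+i\nu)\big)\,\phi_j\phi_m\,\rho\,\dd\nu .
\label{eq:cut}
\end{equation}
This proves the residue hypothesis of Ref.~\cite{RSS} and identifies the limit.

That work obtains the factor $Y^{-1/2}$ on the further assumption that the weight is non-zero at $\nu=0$. For fixed cells the assumption fails, because $\rho\simeq2\pi^2\nu^2$. Put $\tau=\ab Y$ and use $\chi=4\log2-14\zeta_3\nu^2+\cO(\nu^4)$, with $\zeta_3=\zeta(3)$. Laplace's method gives
\begin{equation}
(e^{\tau H})_{jm}\sim\frac{\pi^{5/2}}2\,\phi_j(\tfrac12)\,\phi_m(\tfrac12)\,
\frac{e^{\omega_PY}}{(14\zeta_3\tau)^{3/2}},\qquad Y\to\infty .
\end{equation}
The power $3/2$ is the one found in the continuum with an infrared cutoff \cite{MFR}.

To see how $Y^{-1/2}$ returns, let $j,m,\tau\to\infty$ with $\log(jm)=\cO(\sqrt\tau)$. The region $\nu>1$ is exponentially suppressed by the Cauchy--Schwarz inequality. Inserting Eq.~\eqref{eq:wave} in the rest gives
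\begin{equation}
(e^{\tau H})_{jm}=\frac{e^{\omega_PY}}{\sqrt{56\pi\zeta_3\tau\,jm}}
\left[e^{-\frac{\log^2(j/m)}{56\zeta_3\tau}}-e^{-\frac{\log^2(jm)}{56\zeta_3\tau}}+o(1)\right].
\end{equation}
The usual diffusion formula holds until the diffusion reaches the first cell.

\subsection{Locating every level}

Let $\nu=x_1<\dots<x_D$ be the positive zeros of $\phi_{D+1}(\frac12+i\nu)$, and put $x_0=0$. For every $D$,
\begin{equation}
x_{p-1}<\nu_p\le x_p,\qquad p=1,\dots,D .
\label{eq:interlace}
\end{equation}
In particular, the spectrum of $H_D$ is simple.

Indeed, the eigenvalues of $J_D=PJP$ are $\frac14+x_p^2$. Because $J$ is tridiagonal, the Schur complement formula gives, for $s\ge0$,
\[
P(J+s)^{-1}P=\big(J_D+s-t_s|D\rangle\langle D|\big)^{-1},\qquad
t_s=D^4\langle D+1|(P^\perp JP^\perp+s)^{-1}|D+1\rangle .
\]
The number $t_s$ is positive and decreases with $s$. Put $J'=J_D-t_0|D\rangle\langle D|=(PJ^{-1}P)^{-1}$, which is at least $1/4$. Then
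\[
(J_D+s)^{-1}\le P(J+s)^{-1}P\le(J'+s)^{-1}.
\]
Summing Eq.~\eqref{eq:chiJ} gives $\hat\chi(J_D)\le H_D\le\hat\chi(J')$. The eigenvalues of $J'$ strictly interlace those of $J_D$, since the perturbation has rank one and no eigenvector of $J_D$ vanishes in the last cell. The min--max principle now gives Eq.~\eqref{eq:interlace}.

\subsection{The quantisation rule}

Fix $\nu_{\max}$. Uniformly over all levels with $\nu_p\le\nu_{\max}$,
\begin{equation}
\boxed{\;\Theta_D(\nu_p)\equiv\nu_p\log D+\theta_-(\nu_p)+\theta_+(\nu_p)=\pi p+\cO\big(D^{-1/2}\log^2D\big),\;}
\label{eq:quant}
\end{equation}
with the phases \eqref{eq:thetam} and \eqref{eq:thetap}. The error is smaller than every power of $1/\log D$.

\paragraph{An approximate eigenvector.}
For large $D$, $\Theta_D$ increases on $[0,\nu_{\max}+1]$. Let $\nu$ in this interval solve $\Theta_D(\nu)=\pi p$ with $p\ge1$. Then $\nu\ge1/(C\log D)$. Put $\varepsilon=\chi(\frac12+i\nu)$ and
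\[
S(x)=x^{-1/2}\sin\big(\nu\log(D/x)+\theta_+\big)=(-1)^{p+1}x^{-1/2}\sin(\nu\log x+\theta_-).
\]
Define
\[
w(x)=S(x)-\frac{\nu}{|U(\gamma)|\sqrt D}\,f(x/D),\qquad
v=(-1)^{p+1}\sqrt{\pi\rho/2}\;\phi-\Pi w .
\]
By Eq.~\eqref{eq:f}, $w$ increases on $(0,D)$ from zero to at most $D^{-1/2}\sin\theta_+$. Above $D$ it equals $S$. Its total variation is therefore $\cO(D^{-1/2})$, and $(K-\varepsilon)w=0$ on $(0,D)$. With Eq.~\eqref{eq:eig},
\[
(H_D-\varepsilon)Pv=-PEw-PHP^\perp v .
\]
Equation~\eqref{eq:wave} gives $v_j=\cO(1/j)$ for $j>D$, and Hilbert's inequality gives $\|PHP^\perp\|\le\pi$. Together with Eq.~\eqref{eq:cell}, this bounds the norm of the right-hand side by $CD^{-1/2}$.

For $j\le D$ we have $v_j=S(j)+\cO(j^{-1}+D^{-1/2})$, so
\[
\|Pv\|^2=\tfrac12\log D+\frac{\sin2\theta_-+\sin2\theta_+}{4\nu}+\cO(1)=\tfrac12\log D+\cO(1).
\]
Hence $H_D$ has an eigenvalue within $CD^{-1/2}$ of $\varepsilon$. Its frequency $\nu'$ obeys $|\nu'^2-\nu^2|\le CD^{-1/2}$, and so $\Theta_D(\nu')=\pi p+\cO(D^{-1/2}\log^2D)$.

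\paragraph{The label of the level.}
Apply Eq.~\eqref{eq:wave} and its derivative at $j=D+1$. The left-hand side has exactly one zero near each zero of the sine, and the zero at $\nu=0$ belongs to $\sqrt\rho$. Thus
\[
x_p\log D+\theta_-(x_p)=\pi p+\cO(D^{-1/2}).
\]
On the other hand, $\nu'\log D+\theta_-(\nu')=\pi p-\theta_+(\nu')+\cO(D^{-1/2}\log^2D)$, with $1/(C\log D)\le\theta_+<\pi/2$. Therefore $x_{p-1}<\nu'<x_p$, and Eq.~\eqref{eq:interlace} identifies $\nu'$ with $\nu_p$. No level is missed: if $\nu_p\le\nu_{\max}$, then $x_{p-1}<\nu_{\max}$, and $\Theta_D=\pi p$ has a solution below $\nu_{\max}+1$. This proves Eq.~\eqref{eq:quant}.

\paragraph{The residues.}
Neighbouring eigenvalues are now known to be at least $1/(C\log^2D)$ apart. Hence $\varphi_p$ agrees with $\pm Pv/\|Pv\|$ up to $\cO(D^{-1/2}\log^2D)$. For fixed cells this gives each residue,
\begin{equation}
\varphi_p(j)\varphi_p(m)=\frac{\pi\rho(\nu_p)}{\log D}
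\left[\phi_j(\tfrac12+i\nu_p)\,\phi_m(\tfrac12+i\nu_p)+\cO\!\left(\frac1{\log D}\right)\right].
\end{equation}

\subsection{The edge constant and the level density}

At small $\nu$ we have $\theta_-=(\gamma_E+6\log2)\nu+\cO(\nu^3)$, and each $\beta_k$ moves by $\cO(\nu^2)$, uniformly in $k$. Write $\beta_k=k+1-\delta_k$ for the roots of Eq.~\eqref{eq:roots} at $\varepsilon=4\log2$. For each fixed $p$, Eq.~\eqref{eq:quant} gives
\begin{align}
\frac{\pi p}{\nu_p}&=\log D+c_{\rm Edge}+\cO(\log^{-2}D),\\
c_{\rm Edge}&=\gamma_E+6\log2+2-\sum_{k\ge1}\frac{\delta_k}{(k+\frac12)(k+\frac12-\delta_k)},\\
4\log2-\varepsilon_p&=\frac{14\zeta_3\pi^2p^2}{(\log D+c_{\rm Edge})^2}+\cO(\log^{-4}D).
\end{align}
The first six $\delta_k$ are $0.1938$, $0.1618$, $0.1462$, $0.1364$, $0.1295$ and $0.1243$. They contribute $0.1534$ to the sum. The $\delta_k$ decrease and $\delta_{70}>0.078$, so the remaining terms add between $0.010$ and $0.018$. Thus
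\begin{equation}
c_{\rm Edge}\simeq6.57 .
\end{equation}
This is slightly more than one fit envelope below the value in Ref.~\cite{RSS}. The term of order $1/\log D$ allowed in that fit is absent.

The rule can be compared with a published eigenvalue. Reference~\cite{RSS} lists $\ab\varepsilon_1=0.420556$ at $D=4000$ and $\ab=0.2$, which corresponds to $\nu_1=0.2165$. The three terms of $\Theta_D$ are then $1.796$, $0.978$ and $0.368$. Their sum is $3.142$.

The same rule fixes the spacing. If $\nu_p\to\nu$ as $D\to\infty$, the mean value theorem gives
\begin{equation}
\frac{\pi}{\nu_{p+1}-\nu_p}-\log D\longrightarrow
\Phi(\nu)=2\Re\psi(1+2i\nu)-3\Re\psi(\tfrac12+i\nu)+\theta_+'(\nu).
\end{equation}
At large $\nu$ we have $\dd\beta_k/\dd\nu=\cO(1/\nu)$. The derivative of the $k$-th term of Eq.~\eqref{eq:thetap} is then $\cO(1/(k^2+\nu^2))$, so $\theta_+'=\cO(1/\nu)$. Stirling's formula gives
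\begin{equation}
\Phi(\nu)=2\log2\nu-3\log\nu+\cO(1/\nu)=\log\frac4\nu+\cO(1/\nu).
\end{equation}
This is the empirical law of Ref.~\cite{RSS}. It comes from the lower boundary alone.

\section{Running coupling on the virtuality lattice}
\label{sec:run}

A running coupling replaces $H_D$ by $A^{1/2}H_DA^{1/2}$, where $A$ is positive and diagonal. As noted in Ref.~\cite{RSS}, this leaves the number $N_+$ of positive eigenvalues unchanged. Let $\nu_*\simeq0.6375$ be the positive zero of $\chi(\frac12+i\nu)$.

By Eq.~\eqref{eq:interlace}, for every $D$ and every $A$, $N_+$ equals the number of positive zeros $x_p$ below $\nu_*$ or exceeds it by one. Equation~\eqref{eq:quant} sharpens this to
\begin{equation}
N_+=\left\lfloor\frac{\nu_*\log D+\theta_-(\nu_*)+\theta_+(\nu_*)}{\pi}+\cO\big(D^{-1/2}\log^2D\big)\right\rfloor .
\end{equation}
Reference~\cite{RSS} found the slope $\nu_*/\pi$ on an auxiliary grid uniform in logarithmic virtuality. On the original lattice we obtain the integer itself, except very close to the sizes at which it jumps. The result covers both the infrared-finite coupling and the one-loop coupling with a wall.

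\section{Conclusions}

The semi-infinite BFKL matrix is an explicit function of a tridiagonal matrix, Eq.~\eqref{eq:chiJ}. Together with the boundary solution \eqref{eq:f} and the error bound \eqref{eq:cell}, this gives the Green function of the finite matrix, Eq.~\eqref{eq:main}. The anomalous dimension follows at all orders, for any fixed source cell and any fixed ratio $D/N>1$, Eq.~\eqref{eq:orders}.

The same ingredients determine the spectrum. All levels obey the interlacing \eqref{eq:interlace}, and those at bounded frequency obey Eq.~\eqref{eq:quant}. The fitted edge constant and the empirical level density are two limits of this one rule. The poles merge into a cut with the weight \eqref{eq:rho}, which vanishes at the branch point.

These results concern the LL matrix \eqref{eq:H}, and we do not claim that the error estimates are optimal. We have not treated the Bessel-deformed kernel or the logarithmic grid of Ref.~\cite{RSS}. With a running coupling we have counted the growing states but have not located them.

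\end{document}
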